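\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\keywords{model spaces, bidisk, compressed shift, self-commutator, rational inner functions}
\subjclass[2020]{47A13, 47B20, 47B47}

\begin{document}

\title{Ranks of Commutators on Beurling-Type Quotient Modules via Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be inner on the bidisk and let $S_{z_1}$ be the compression of the first shift to $H^2(\D^2)\ominus\theta H^2(\D^2)$. Bickel and Liaw proved that $[S_{z_1}^*,S_{z_1}]$ has rank $n$ exactly when $\theta$ is rational of degree $(1,n)$ or $(0,n)$. We give a short proof that uses no Agler decompositions and no structure theory of rational inner functions on the bidisk. Both implications follow from one factorization of the commutator through a model space on the disk. The factorization also produces a commutator of trace class and infinite rank, which answers a question from their paper.
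\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
On the disk, Beurling's theorem \cite{Be} and the Sz.-Nagy--Foias theory \cite{SF} tie the operator theory of a compressed shift closely to the function theory of an inner function. It is natural to look for such ties in two variables. For $\theta$ inner on $\D^2$, put
\[
\K_\theta\equiv H^2(\D^2)\ominus\theta H^2(\D^2)
\quad\text{and}\quad
S_{z_j}\equiv P_\theta T_{z_j}|_{\K_\theta},\qquad j=1,2,
\]
where $T_\varphi$ is multiplication by $\varphi$ and $P_\theta$ is the orthogonal projection onto $\K_\theta$. A rational function has \emph{degree} $(m_1,m_2)$ if, when it is written in lowest terms, $m_j$ is the larger of the $z_j$-degrees of its numerator and denominator.

Guo and Wang \cite{GW} showed that essential normality of both compressed shifts forces $\theta$ to be rational of degree at most $(1,1)$. Bickel and Liaw then treated one shift at a time. Their main result is the following.

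\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{t-main}
For an inner function $\theta$ on $\D^2$ and an integer $n\ge0$, we have $\rank\,[S_{z_1}^*,S_{z_1}]=n$ if and only if $\theta$ is rational of degree $(1,n)$ or $(0,n)$.
\end{theorem}

The proof in \cite{BL} splits $\K_\theta$ by the canonical Agler decomposition of \cite{BSV} and computes the commutator on each summand. It draws on \cite{BK} for the dimensions of the Agler spaces and the form of their elements, for a transfer function realization, and for an isometric embedding into model spaces on boundary slices. It also uses results from \cite{Ru} on rational inner functions and their singularities. The sequel \cite{BL2} extends parts of the theorem to matrix-valued functions by the same method. We know of no other proof.

The proof below needs none of these tools. Beyond the definitions and the existence of boundary values, it uses two classical facts about the disk (see e.g.~\cite{GMR}):
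\begin{itemize}
\item[(F1)] A nonzero function in $H^\infty(\D)$ is nonzero almost everywhere on $\T$.
\item[(F2)] For $b$ inner on $\D$, the space $H^2(\D)\ominus bH^2(\D)$ has finite dimension $n$ iff $b$ is a Blaschke product with $n$ zeros, and this holds iff $b$ is rational of degree $n$. Unimodular constants count as the case $n=0$.
\end{itemize}

\subsection{Main Idea}
Suppose that $\theta$ depends on $z_1$. Each of the two conditions in Theorem \ref{t-main} quickly yields a relation
\begin{equation}\label{e-rel}
T_{z_1}^*\theta=b-c\,\theta,\qquad b,c\text{ meromorphic functions of }z_2\in\D.
\end{equation}
The key point is that \eqref{e-rel} forces $b$ to be \emph{inner}, and that the commutator is then the compression to $\K_\theta$ of the projection onto the one variable model space of $b$. Both the rank of the commutator and the $z_2$-degree of $\theta$ turn out to be the degree of $b$.

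Several ingredients have precedents. The formula in Lemma \ref{l-defect} is a case of the standard defect identities, which Yang formulated for the bidisk; see \cite[Proposition 3.2]{Ya} and compare \cite[Lemma 3.1]{BL}. The idea of using a null vector of the commutator to relate $\theta$ and $T_{z_1}^*\theta$ comes from the proof of \cite[Theorem 3.6]{BL}, where the relation serves to bound the dimension of an Agler space. The shape of the factorization parallels work of Cowen \cite{Co} and Nakazi--Takahashi \cite{NT} on hyponormal Toeplitz operators. What we add is Lemma \ref{l-factor}, which makes the Agler spaces unnecessary.

\subsection{Outline of Paper}
Section \ref{s-example} fixes notation and settles the case where $\theta$ does not involve $z_1$. Section \ref{s-rank} proves three lemmas and deduces Theorem \ref{t-main}. It then answers the first question of \cite[Section 3.3]{BL} in the negative: essential normality of $S_{z_1}$ does not make its commutator finite rank.

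Section \ref{s-reducing}, which is independent of Section \ref{s-rank}, gives a direct argument for the other principal result of \cite{BL}. The terminology is recalled there.

\begin{theorem}\label{t-reducing}
An inner function $\theta$ on $\D^2$ admits a pair of Agler subspaces that reduce $S_{z_1}$ if and only if $\theta(z)=\phi(z_1)\psi(z_2)$ with $\phi$ and $\psi$ inner.
\end{theorem}

This is \cite[Theorem 1.2]{BL} when $\theta$ is rational. The general case is due to Yang, Zhu and Lu \cite{YZL}; see also the introduction of \cite{LYZ}. Numbered references to \cite{BL} follow its arXiv version.

\section{A First Example}\label{s-example}

Write $H^2\equiv H^2(\D^2)$, $T\equiv T_{z_1}$ and $S\equiv S_{z_1}$. Let $H^2_2\subset H^2$ consist of the functions of $z_2$ alone, and let $Q$ be the orthogonal projection onto it. Thus
\[
H_2^2=\ker T^*,\qquad Q=I-TT^*,\qquad \K_\theta=\ker T_\theta^*,\qquad P_\theta=I-T_\theta T_\theta^*.
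\]
Because $T^*$ and $T_\theta^*$ commute, each preserves the kernel of the other. Hence $S^*=T^*|_{\K_\theta}$, and
\begin{equation}\label{e-inv}
T_\theta^*H_2^2\subseteq H_2^2.
\end{equation}
For an inner function $b$ of $z_2$, let $Q_b$ be the projection of $H^2_2$ onto $\K_b^2\equiv H_2^2\ominus bH_2^2$.

\begin{proposition}\label{p-one}
Theorem \ref{t-main} holds when $\theta(z)=b(z_2)$.
\end{proposition}

\begin{proof}
Here $\K_\theta=\bigoplus_{k\ge0}z_1^k\K_b^2$, and $S$ is multiplication by $z_1$. So $[S^*,S]=I-SS^*$ is the projection onto $\K_b^2$. Now apply (F2).
\end{proof}

If instead $\theta(z)=z_1b(z_2)$, then $\K_\theta$ acquires the extra summand $bH_2^2$, on which $S$ and $S^*$ both vanish. The commutator is again the projection onto $\K_b^2$, and \eqref{e-rel} holds with $c=0$. We will see that the general case differs only in that this projection must be compressed to $\K_\theta$.

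\section{Factoring the Commutator --- The Proof of Theorem \ref{t-main}}\label{s-rank}

In this section, $\theta$ is an inner function that depends on $z_1$. Write
\[
\theta=a+z_1v,\qquad a(z_2)\equiv\theta(0,z_2),\qquad v\equiv T^*\theta.
\]
Then $v$ is not identically zero, and $|v|\le2$ by the maximum principle. For $e\in H_2^2$, define
\[
Ae\equiv T^*(\theta e)=ve\qquad\text{and}\qquad Be\equiv P_\theta e .
\]
Since $T_\theta^*T^*(\theta e)=T^*e=0$, both $A$ and $B$ are bounded operators from $H_2^2$ to $\K_\theta$.

\subsection{Auxiliary results}

\begin{lemma}\label{l-defect}
The operators $A$ and $B$ are injective, and $[S^*,S]=BB^*-AA^*$.
\end{lemma}

\begin{proof}
The operator $A$ is injective because $v\ne0$. If $Be=0$, then $e=\theta h$, where $h=T_\theta^*e$ lies in $H_2^2$ by \eqref{e-inv}. Applying $T^*$ gives $0=vh$, so $h=0$ and $e=0$.

Let $f\in\K_\theta$. Then $B^*f=Qf$. Also $A^*f=QT_\theta^*Tf=T_\theta^*Tf$, since $T^*T_\theta^*Tf=T_\theta^*f=0$. Therefore
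\begin{align*}
\|Sf\|^2&=\|Tf\|^2-\|T_\theta^*Tf\|^2=\|f\|^2-\|A^*f\|^2,\\
\|S^*f\|^2&=\|f\|^2-\|Qf\|^2=\|f\|^2-\|B^*f\|^2.
\end{align*}
Subtracting shows that $[S^*,S]$ and $BB^*-AA^*$ have the same quadratic form.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l-factor}
Suppose that $v=b-c\,\theta$, where $b$ and $c$ are meromorphic functions of $z_2\in\D$. Then $c$ is bounded, $b$ is inner, $c=\bar ab$ a.e.~on $\T$, and
\[
[S^*,S]=BQ_bB^*.
\]
In particular, $\rank\,[S^*,S]=\dim\K_b^2$.
\end{lemma}

\begin{proof}
Combining the hypothesis with $\theta=a+z_1v$ gives
\begin{align}
(1+cz_1)\,v&=b-ca,\label{e-v}\\
(1+cz_1)\,\theta&=a+bz_1.\label{e-theta}
\end{align}
For every $z_2$ outside a discrete subset of $\D$, the values $b(z_2)$ and $c(z_2)$ are finite and $v(\cdot,z_2)$ is not identically zero. For such $z_2$, the left side of \eqref{e-v} is a nonzero function of $z_1$, so the right side is a nonzero constant. Hence $1+c(z_2)z_1$ has no zero with $z_1\in\D$, which means that $|c(z_2)|\le1$. It follows that $c$ and $b=v+c\,\theta$ are bounded and holomorphic, and that $b-ca$ is not identically zero.

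Since $\theta$ is inner, \eqref{e-theta} gives $|1+cz_1|^2=|a+bz_1|^2$ a.e.~on $\T^2$. Comparing Fourier coefficients in $z_1$, we find that a.e.~on $\T$,
\[
c=\bar ab\qquad\text{and}\qquad 1+|c|^2=|a|^2+|b|^2 .
\]
Thus $(1-|a|^2)(1-|b|^2)=0$. But $b\,(1-|a|^2)=b-ca$ is nonzero a.e.~by (F1). So $|b|=1$ a.e., and $b$ is inner.

Finally, for $e\in H_2^2$ we have
\[
Ae=P_\theta(ve)=P_\theta(be-\theta ce)=B(be).
\]
That is, $A=BT_b$, with $T_b$ acting on $H_2^2$. By Lemma \ref{l-defect},
\[
[S^*,S]=B(I-T_bT_b^*)B^*=BQ_bB^*=(BQ_b)(BQ_b)^*.
\]
This operator has the same rank as $BQ_b$, namely $\dim\K_b^2$, because $B$ is injective.
\end{proof}

\begin{lemma}\label{l-degree}
In the setting of Lemma \ref{l-factor}, if $b$ is a Blaschke product with $n$ zeros, then $\theta$ is rational of degree $(1,n)$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the zeros of $b$. For a suitable unimodular $\gamma$, we have $b=\tilde r/r$ with
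\[
r=\gamma\prod_{k=1}^n(1-\bar\lambda_kz_2)\qquad\text{and}\qquad \tilde r=\bar\gamma\prod_{k=1}^n(z_2-\lambda_k).
\]
On $\T$ we have $\tilde r=z_2^n\,\bar r$, so the identity $c=\bar ab$ reads $rc=z_2^n\,\overline{ra}$. As $rc$ and $ra$ both lie in $H^\infty(\D)$, both are polynomials of degree at most $n$. By \eqref{e-theta},
\[
\theta=\frac{ra+\tilde r\,z_1}{r+rc\,z_1}.
\]
The numerator has degree exactly $(1,n)$, and the denominator has degree at most $(1,n)$. The fraction is in lowest terms. Indeed, cancelling a common factor that involves $z_1$ would leave a function of $z_2$ alone. A nonconstant common factor that involves only $z_2$ would divide both $r$ and $\tilde r$, which have no common zero.
\end{proof}

\subsection{The proof of Theorem \ref{t-main}}
By Proposition \ref{p-one}, we may assume that $\theta$ depends on $z_1$, which rules out degree $(0,n)$.

\begin{proof}[Proof of Theorem \ref{t-main}]
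($\Rightarrow$) Let $[S^*,S]$ have rank $n$. Since $H_2^2$ is infinite dimensional, there is a nonzero $h\in H_2^2$ with $[S^*,S]Ah=0$. Set $f\equiv B^*Ah$ and $g\equiv A^*Ah$. Both lie in $H_2^2$, and $g\neq0$ because $A$ is injective. Lemma \ref{l-defect} gives $Ag=Bf$, that is,
\[
vg=f-\theta\,T_\theta^*f .
\]
In view of \eqref{e-inv}, Lemma \ref{l-factor} applies with $b=f/g$ and $c=(T_\theta^*f)/g$. So $b$ is inner and $\dim\K_b^2=n$. By (F2) and Lemma \ref{l-degree}, $\theta$ is rational of degree $(1,n)$.

($\Leftarrow$) Let $\theta$ be rational of degree $(1,n)$. Writing it in lowest terms gives
\[
(q_0+q_1z_1)\,\theta=p_0+p_1z_1
\]
with polynomials $p_j,q_j$ in $z_2$. Here $q_0\ne0$, since otherwise $p_0=0$ as well and $z_1$ would be a common factor. Applying $T^*$ gives $q_0v+q_1\theta=p_1$, so Lemma \ref{l-factor} applies with $b=p_1/q_0$ and $c=q_1/q_0$. The inner function $b$ is rational, so it is a Blaschke product with finitely many zeros, say $m$. Then $\rank\,[S^*,S]=m$ by Lemma \ref{l-factor}, and $\theta$ has degree $(1,m)$ by Lemma \ref{l-degree}. Hence $m=n$.
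\end{proof}

\subsection{A compact commutator of infinite rank}
Lemma \ref{l-factor} does not require $b$ to be rational, and this leads to the following example.

\begin{proposition}\label{p-trace}
There is an inner function $\theta$ on $\D^2$ for which $[S^*_{z_1},S_{z_1}]$ is of trace class and has infinite rank.
\end{proposition}

\begin{proof}
Let $b(z_2)$ be the Blaschke product with zeros $\lambda_k=1-2^{-k}$, $k\ge0$. In particular, $b(0)=0$. Put
\[
a=\frac{1+z_2}{2},\qquad c=\frac{ab}{z_2},\qquad \theta=\frac{a+bz_1}{1+cz_1}.
\]
Then $c$ is holomorphic, $|c|\le1$, and $c=\bar ab$ on $\T$. So for a.e.~$z_2\in\T$ and all $z_1$,
\[
|1+cz_1|^2-|a+bz_1|^2=(1-|a|^2)(1-|z_1|^2).
\]
For fixed $z_1\in\D$, the function $\theta(z_1,\cdot)$ is bounded, and this identity shows that it is bounded by $1$. Since $|c|<1$ a.e.~on $\T$, the identity also shows that the radial limits of $\theta$ are unimodular a.e.~on $\T^2$. Thus $\theta$ is inner. It depends on $z_1$ because $b-ca=b(1-|a|^2)\neq0$ a.e.~on $\T$, and it satisfies $T^*\theta=b-c\,\theta$. By Lemma \ref{l-factor}, $[S^*,S]=BQ_bB^*$ has infinite rank.

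Now take the Takenaka--Malmquist orthonormal basis of $\K_b^2$ (see \cite{GMR}),
\[
e_k=\frac{(1-\lambda_k^2)^{1/2}}{1-\lambda_kz_2}\prod_{j<k}\frac{z_2-\lambda_j}{1-\lambda_jz_2},\qquad k\ge0.
\]
Each $e_k$ is an inner function times the normalized reproducing kernel at $\lambda_k$. Hence $\langle\theta e_k,e_k\rangle=\langle ae_k,e_k\rangle=a(\lambda_k)$. As $\theta e_k$ is a unit vector in $\theta H^2$, we obtain
\[
\operatorname{tr}\,[S^*,S]=\sum_{k\ge0}\|P_\theta e_k\|^2\le\sum_{k\ge0}\bigl(1-a(\lambda_k)^2\bigr)\le\sum_{k\ge0}2^{-k}=2.\qedhere
\]
\end{proof}

\subsection{Open questions}
(a) Our argument divides by $g$, and so it is confined to scalar functions. Is there a matrix version of Lemma \ref{l-factor} that decides the conjecture of \cite{BL2}, which relates the rank of the commutator to the $z_2$-degree of $\det\Theta$?

(b) In the setting of Lemma \ref{l-factor}, $S_{z_1}$ is essentially normal exactly when $P_\theta|_{\K_b^2}$ is compact. For which pairs $(a,b)$ does this happen?

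\section{Reducing Subspaces from Beurling's Theorem --- The Proof of Theorem \ref{t-reducing}}\label{s-reducing}

Positive kernels $K_1,K_2$ on $\D^2$ are \emph{Agler kernels} of $\theta$ if
\begin{equation}\label{e-agler}
\frac{1-\theta(z)\overline{\theta(w)}}{(1-z_1\bar w_1)(1-z_2\bar w_2)}=\frac{K_1(z,w)}{1-z_1\bar w_1}+\frac{K_2(z,w)}{1-z_2\bar w_2}.
\end{equation}
The \emph{Agler subspaces} $\mathcal S_1,\mathcal S_2$ are the reproducing kernel Hilbert spaces of the two terms on the right. Positivity of $K_j$ gives $z_j\mathcal S_j\subseteq\mathcal S_j$. As in \cite{BL}, to say that these spaces reduce $S$ includes that they are closed subspaces of $\K_\theta$ with the inherited norm. In that case \eqref{e-agler} says that their projections sum to the identity, so $\K_\theta=\mathcal S_1\oplus\mathcal S_2$.

We use the following standard consequence of Beurling's theorem.

\begin{lemma}\label{l-beurling}
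If a nonzero closed subspace $M\subseteq H^2$ reduces $T_{z_1}$ and is invariant under $T_{z_2}$, then $M=\psi(z_2)H^2$ for some inner $\psi$. The same holds with the variables exchanged.
\end{lemma}

\begin{proof}
If $f\in M$, then its Taylor coefficients in $z_1$, namely $(I-TT^*)T^{*k}f$, lie in $F\equiv M\cap H_2^2$. So $M=\bigoplus_{k\ge0}z_1^kF$. The space $F$ is nonzero, closed and invariant under $T_{z_2}$, so $F=\psi H_2^2$ by Beurling's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-reducing}]
($\Rightarrow$) The space $\mathcal S_1$ is invariant under $T$ and under $S^*=T^*|_{\K_\theta}$, so it reduces $T$. Its complement $H^2\ominus\mathcal S_1=\mathcal S_2\oplus\theta H^2$ therefore reduces $T$, and it is invariant under $T_{z_2}$. By Lemma \ref{l-beurling},
\[
\mathcal S_2\oplus\theta H^2=\psi(z_2)H^2
\]
for some inner $\psi$. Thus $\theta=\psi\phi$ with $\phi$ inner on $\D^2$, and $\mathcal S_2=\psi\,(H^2\ominus\phi H^2)$. Since $\mathcal S_2$ is invariant under $T_{z_2}$, so is $H^2\ominus\phi H^2$. Hence $\phi H^2$ reduces $T_{z_2}$. By Lemma \ref{l-beurling} again, $\phi H^2=\phi_1(z_1)H^2$ for some inner $\phi_1$, so $\phi$ is a constant multiple of $\phi_1$.

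($\Leftarrow$) As in \cite[Section 2]{BL}, take
\[
K_1=\frac{1-\psi(z_2)\overline{\psi(w_2)}}{1-z_2\bar w_2}
\qquad\text{and}\qquad
K_2=\psi(z_2)\overline{\psi(w_2)}\,\frac{1-\phi(z_1)\overline{\phi(w_1)}}{1-z_1\bar w_1}.
\]
These satisfy \eqref{e-agler}, with $\mathcal S_1=H^2\ominus\psi H^2$ and $\mathcal S_2=\psi H^2\ominus\theta H^2$. The space $\mathcal S_1\subseteq\K_\theta$ reduces $T$. So it reduces $S$, and so does its complement $\mathcal S_2$ in $\K_\theta$.
\end{proof}

\end{document}
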